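\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\E}{E_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
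\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A local index criterion for the Carpenter property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the von Neumann subalgebras $N$ of a $\II$ factor $M$ that
have the Carpenter property, meaning that each positive contraction of
$N$ is the expectation of a projection of $M$. A $\II$ subfactor has it
if and only if $[fMf:Nf]\ge\tau(f)/(1-\tau(f))$ for every nonzero
projection $f\in N'\cap M$, and if and only if Popa's relative dimension
set is $[0,1]$. Bisch and C\'aceres had proved the property when all
these local indices are infinite. The criterion is a special case of a
sharp estimate for arbitrary inclusions of $\II$ factors: we compute the
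least $\Delta$ such that every positive contraction of $N$ is within
$\Delta$, in operator norm, of the expectation of a projection of the
same trace. As an application, there is a subfactor with the Carpenter
property which is a sum of corners of index one, and for which the
traces of the projections of $N'\cap M$ form a null set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N$ be a von Neumann subalgebra of a $\II$ factor $M$, with
trace-preserving conditional expectation $\E$. Popa's dilation problem
\cite[\S7]{Popa89} asks which elements of $N$ are of the form $\E(p)$
for a projection $p\in M$. The scalars of this form make up his relative
dimension set $\Lambda(M,N)\subset[0,1]$. When all positive contractions
of $N$ are of this form, the inclusion is said to have the
\emph{Carpenter property}, after Kadison's work on diagonals of
projections \cite{Kadison02}.

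Several sufficient conditions are known. Masas have the Carpenter
property \cite[Thm.~5.7]{Ravichandran}, and so do subfactors whose
relative commutant contains projections of all traces
\cite[Thm.~3.1]{HKS}. Bisch and C\'aceres \cite[Thm.~A]{BC} recently
proved it for $\II$ subfactors of \emph{uniform infinite index}, those
with $[fMf:Nf]=\infty$ for all nonzero $f\in\Proj(N'\cap M)$. This made
exact an approximate result of Popa \cite[\S3.6]{Popa19}. In the other
direction, the Pimsner--Popa inequality \cite{PP86} shows that
$[M:N]=\infty$ is necessary.

These results leave undecided the general inclusion of infinite index
with some corners of finite index. Two examples in \cite[\S7]{BC} show
that such a corner may or may not destroy the Carpenter property, and
\cite[Rem.~8.1]{BC} raises the problem of relating $\Lambda(M,N)$ to
the corners and their traces. We show that the Carpenter property is
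decided by one inequality between the index of a corner and its trace.

\subsection*{Main results}
\begin{mainthm}\label{thm:A}
For an inclusion $N\subset M$ of $\II$ factors, the following conditions
are equivalent.
\begin{enumerate}
\item $N\subset M$ has the Carpenter property.
\item $\Lambda(M,N)=[0,1]$.
\item Every scalar in $[0,1]$ lies in the $\norm{\cdot}_2$-closure of
 $\E(\Proj(M))$.
\item For every nonzero projection $f\in N'\cap M$,
 \begin{equation}\label{eq:criterion}
  [fMf:Nf]\ \ge\ \frac{\tau(f)}{1-\tau(f)},
 \end{equation}
 where the right side is $\infty$ for $f=1$.
\end{enumerate}
\end{mainthm}

The theorem of Bisch and C\'aceres is the case in which the left side of
\eqref{eq:criterion} is always infinite. Note that
\eqref{eq:criterion} is automatic for $\tau(f)\le1/2$.

We deduce Theorem~\ref{thm:A} from an estimate that needs no hypothesis
on the index. For $0\ne f\in\Proj(N'\cap M)$ put
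\[
 \lambda(f)=\frac{\tau(f)}{[fMf:Nf]},\qquad\text{and let}\qquad
 \Delta(M,N)=\sup_f\bigl(\lambda(f)-\tau(1-f)\bigr).
\]
Taking $f=1$ gives $\Delta(M,N)\ge[M:N]^{-1}\ge0$, and condition~(4)
says that $\Delta(M,N)=0$.

\begin{mainthm}\label{thm:B}
Let $N\subset M$ be any inclusion of $\II$ factors. For every $b\in N$
with $0\le b\le1$ there is a projection $p\in M$ such that
\[
 \tau(p)=\tau(b),\qquad\norm{\E(p)-b}\le\Delta(M,N).
\]
For each inclusion, $\Delta(M,N)$ is the least constant with this
property, even if $b$ is restricted to scalars.
\end{mainthm}

The same method covers subalgebras that are not factors. This completes
the description of the subalgebras of a $\II$ factor that have the
Carpenter property.

\begin{maincor}\label{cor:C}
A unital von Neumann subalgebra $N$ of a $\II$ factor $M$ has the
Carpenter property if and only if
\[
 [fMf:Nf]\ge\frac{\tau(f)}{\tau(c-f)}
\]
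whenever $c$ is a central projection of $N$ for which $Nc$ is a $\II$
factor, and $f\le c$ is a nonzero projection of $N'\cap M$.
\end{maincor}

None of these results requires separability.

\subsection*{Strategy of the proof}
The necessity of \eqref{eq:criterion} is elementary. A projection of
trace greater than $\tau(1-f)$ meets $f$, and then the Pimsner--Popa
inequality in $fMf$ forces its expectation to have norm at least
$\lambda(f)$. The work lies in showing that there is no other
obstruction.

The proof in \cite{BC} rests on Jeong's flattening theorem \cite{Jeong}.
Its weak mixing hypothesis fails as soon as one corner has finite index.
We use instead the variational method with which C\'aceres
\cite{Caceres} completed the computation of $\Lambda(M,N)$ for extremal
inclusions of finite index. Adapted to nonscalar targets, it shows that
if a target cannot be reached, then $\E$ is bounded below on a large
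rectangle $eMp$, where $e$ and $p$ are projections
(Proposition~\ref{prop:lifting}).

C\'aceres bounds the size of such rectangles by means of Popa's tracial
state on $\cS=C^*(M,JMJ,e_N)$ \cite{Popa99}, which requires extremality
and finite index. Our main new ingredient is a bound for all
inclusions of $\II$ factors (Proposition~\ref{prop:dimension}). We
replace the trace by two states on $\cS$, obtained by averaging vector
states over $\U(M)$ and over $\U(N)$. They are linked by a positive
element $\rho\in N'\cap M$ that records the local indices. In the
continuous core of $\cS^{**}$, the densities of the two states have
spectral projections of finite trace, and comparing these gives a
one-parameter family of inequalities. A convexity argument reduces this
family to the numbers $\lambda(f)-\tau(1-f)$, for spectral projections
$f$ of $\rho$.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and proves the obstruction.
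The two states are constructed in Section~\ref{sec:states} and are used
in Section~\ref{sec:dimension} to bound rectangles.
Section~\ref{sec:lifting} contains the variational argument, and
Section~\ref{sec:proofs} proves the main results. Examples are in
Section~\ref{sec:examples}, and Section~\ref{sec:final} lists some
questions that we do not settle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Throughout, $M$ is a $\II$ factor with tracial state $\tau$, and $N$ is a
unital von Neumann subalgebra. We view $M$ inside $L^2(M)$, with
$\langle x,y\rangle=\tau(y^*x)$, and write $L_x$ and $R_x$ for left and
right multiplication by $x$. The projection onto $L^2(N)$ is $e_N$; it
commutes with $L_a$ and $R_a$ for $a\in N$. The symbol $\norm{\cdot}$
denotes the operator norm.

Corners carry their normalized traces. For $0\ne q\in\Proj(N)$, the
expectation of $qMq$ onto $qNq$ is the restriction of $\E$. A projection
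$p$ with $\E(p)\le q$ lies in $qMq$, because
$\tau(p(1-q))=\tau(\E(p)(1-q))=0$.

\subsection{Local indices}
In the rest of this section $N$ is a $\II$ factor. The basic
construction $B=\{R_a:a\in N\}'$ has a faithful normal semifinite trace
$\Tr$ with $\Tr(L_xe_NL_y)=\tau(xy)$, whose value on a projection is the
right $N$-dimension of its range \cite[\S9.4]{AP}. The elements of $B$
that commute with all $L_y$, $y\in M$, are the $R_x$ with
$x\in N'\cap M$. For such $x$ we have $R_xe_N=L_xe_N$ and
$\E(x)=\tau(x)1$.

Let $0\ne f\in\Proj(N'\cap M)$. The normal tracial weight
$x\mapsto\Tr(L_xR_f)$ on $M$ is a possibly infinite multiple of $\tau$.
Its value at $f$ is $\dim_N(fL^2(M)f)=[fMf:Nf]$. Hence
\begin{equation}\label{eq:TrR}
 \Tr(R_f)=\lambda(f)^{-1}\in[1,\infty].
\end{equation}

\begin{lemma}\label{lem:corner}
Let $0\ne f\in\Proj(N'\cap M)$ satisfy $[fMf:Nf]<\infty$.
\begin{enumerate}
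\item $\E(x)\ge\lambda(f)x$ for every positive $x\in fMf$.
\item If $0\ne q\in\Proj(N)$ and $t$ is one of $\tau(f)$, $1-\tau(f)$,
 $\lambda(f)$, $1-\lambda(f)$, then $\E(p)=tq$ for some projection
 $p\le q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=[fMf:Nf]$. The expectation of $fMf$ onto $Nf$ is
$x\mapsto\tau(f)^{-1}\E(x)f$. For $x\ge0$ this element dominates
$d^{-1}x$, by the Pimsner--Popa inequality \cite{PP86}. Thus
$\E(x)\ge\E(x)f\ge\lambda(f)x$.

For (2), first $\E(qf)=\tau(f)q$. The inclusion $qNqf\subset qfMqf$ has
index $d$, so the downward basic construction gives a projection
$e\le qf$ whose expectation onto $qNqf$ is $d^{-1}qf$; see
\cite{Jones83} and \cite[Prop.~1.5]{Popa89}. Then $\E(e)=\lambda(f)q$.
The projections $q-qf$ and $q-e$ give the other two values.
\end{proof}

\subsection{The obstruction}
The next lemma extends the argument of \cite[Ex.~7.3]{BC}, which treats
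a corner of index one.

\begin{lemma}\label{lem:obstruction}
Let $0\ne f\in\Proj(N'\cap M)$ and $\tau(1-f)<t<\lambda(f)$.
\begin{enumerate}
\item If $p\in\Proj(M)$ has trace $t$, then
 $\norm{\E(p)-t1}\ge\lambda(f)-t$.
\item $t1$ is not in the $\norm{\cdot}_2$-closure of $\E(\Proj(M))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $p\in\Proj(M)$, the projection $p_0=p\wedge f$ satisfies
\[
 \tau(p_0)\ge\tau(p)-\tau(1-f),\qquad
 p_0(\E(p)-t1)p_0\ge(\lambda(f)-t)p_0 ,
\]
the latter because $\E(p)\ge\E(p_0)\ge\lambda(f)p_0$. If $\tau(p)=t$,
then $p_0\ne0$, and (1) follows. In general, put
$\delta=\norm{\E(p)-t1}_2$. Then $\tau(p)\ge t-\delta$, and taking traces
gives $\delta\ge(\lambda(f)-t)(t-\tau(1-f)-\delta)$. This bounds $\delta$
away from $0$.
\end{proof}

\section{Two states and a reciprocity formula}\label{sec:states}

In this section $N\subset M$ is an arbitrary inclusion of $\II$ factors.

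\subsection{Means of coefficients}
For a discrete group $G$, let $\mathcal F(G)$ be the uniform closure of
the space of coefficients $u\mapsto\langle\pi(u)\xi,\zeta\rangle$ of
unitary representations of $G$. We use Godement's mean \cite{Godement}.
It is a state on $\mathcal F(G)$, invariant under left and right
translations, such that
\[
 \mean_{u\in G}\langle\pi(u)\xi,\zeta\rangle=\langle\xi_0,\zeta\rangle ,
\]
where $\xi_0$ is the orthogonal projection of $\xi$ onto the invariant
vectors. The vector $\xi_0$ belongs to the norm-closed convex hull of
$\pi(G)\xi$.

As in Popa's intertwining technique, let $\U(M)$ act on $L^2(B,\Tr)$ by
conjugation with $L_u$, and project $e_N$ onto the invariant vectors.
The result is an $L^2$-limit of convex combinations of projections, so
it is a positive contraction in $B$, and it commutes with all $L_u$. It
therefore equals $R_\rho$ for a unique
\[
 \rho\in N'\cap M,\qquad0\le\rho\le1 .
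\]
We have $\Tr(R_\rho^2)\le\Tr(e_N)=1$. If $x\in N'\cap M$ and
$R_x\in L^2(B,\Tr)$, then $R_x$ is an invariant vector, so
\begin{equation}\label{eq:rho}
 \Tr(R_xR_\rho)=\Tr(R_xe_N)=\tau(x).
\end{equation}

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item For each normal functional $\omega$ on $M$, the function
 $u\mapsto\omega(u\E(u^*))$ belongs to $\mathcal F(\U(M))$ and has mean
 $\omega(\rho)$.
\item For each $\mu>0$, the spectrum of $\rho$ meets $[\mu,1]$ in a
 finite set. If $f=\one_{[\mu,1]}(\rho)\ne0$, then
 $\lambda(f)^{-1}=\tau(\rho^{-1}f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $x\in M$ we have
$\tau(u\E(u^*)x)=\Tr(L_ue_NL_u^*\,e_NL_x)$. This is a coefficient of the
conjugation action, with mean $\Tr(R_\rho e_NL_x)=\tau(\rho x)$. The
functionals $\tau(\,\cdot\,x)$ are norm dense in $M_*$, and (1) follows.

(2) We have $\Tr(R_f)\le\mu^{-2}\Tr(R_\rho^2)\le\mu^{-2}$. By
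\eqref{eq:TrR}, $f$ dominates at most $\mu^{-2}$ mutually orthogonal
nonzero projections of $N'\cap M$, which gives the first assertion. The
second is \eqref{eq:rho} for $x=\rho^{-1}f$.
\end{proof}

\subsection{The states}
Let $\cS$ be the $C^*$-algebra on $L^2(M)$ generated by $e_N$ and all
$L_x$ and $R_x$, $x\in M$. By a \emph{word} we mean a finite product of
operators $e_N$ and $L_aR_{a^*}$, $a\in M$. By polarization, the words
span a dense $*$-subalgebra of $\cS$. A word $T$ restricts to a normal
completely positive map of $M$ into itself. The Stinespring construction
therefore gives a normal Hilbert $M$-bimodule containing a vector $\xi$
with
\begin{equation}\label{eq:stinespring}
 \tau(T(x)y)=\langle x\xi y,\xi\rangle\qquad(x,y\in M).
\end{equation}
In particular $\langle Tu,u\rangle=\langle u\xi u^*,\xi\rangle$ is a
coefficient of a unitary representation of $\U(M)$. By density, the
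formulas
\[
 \varphi(T)=\mean_{u\in\U(M)}\langle Tu,u\rangle,\qquad
 \psi(T)=\mean_{v\in\U(N)}\langle Tv,v\rangle
\]
make sense for all $T\in\cS$, and they define states on $\cS$.

\begin{proposition}[Reciprocity]\label{prop:states}
\begin{enumerate}
\item For $x,y\in M$ and $T\in\cS$,
 \[
  \varphi(L_xR_yT)=\varphi(TL_xR_y),\qquad\varphi(L_xR_y)=\tau(x)\tau(y).
 \]
 The same identities hold for $\psi$ when $x,y\in N$, and $\psi(e_N)=1$.
\item $\varphi(e_NT)=\psi(TL_\rho)$ for every $T\in\cS$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Translation invariance of the mean makes $\varphi$ invariant under
conjugation by $L_u$ and $R_u$ for $u\in\U(M)$. This gives the first
identity. For fixed $y\ge0$, the functional $x\mapsto\varphi(L_xR_y)$ is
then a positive trace on $M$, with value $\varphi(R_y)=\tau(y)$ at $1$.
Uniqueness of the trace gives the second identity. The proof for $\psi$
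is the same, and $\psi(e_N)=1$ is clear.

(2) We may assume that $T$ is a word. Take $\xi$ as in
\eqref{eq:stinespring}, and let $\xi_0$ be its projection onto the
$N$-central vectors. The number $\varphi(e_NT)$ is the mean of
\[
 g(u)=\tau\bigl(T(u)\E(u^*)\bigr)=\langle u\xi\E(u^*),\xi\rangle .
\]
For $v\in\U(N)$ we have $g(uv)=\langle u(v\xi v^*)\E(u^*),\xi\rangle$.
Since $\xi_0$ lies in the closed convex hull of the vectors $v\xi v^*$,
the function
\[
 u\longmapsto\langle u\xi_0\E(u^*),\xi\rangle
 =\langle u\E(u^*)\xi_0,\xi\rangle
\]
is a uniform limit of convex combinations of right translates of $g$.
So it has the same mean as $g$, and Lemma~\ref{lem:rho}(1) gives
$\varphi(e_NT)=\langle\rho\xi_0,\xi\rangle$. On the other hand,
\[
 \psi(TL_\rho)=\mean_{v\in\U(N)}\tau\bigl(T(\rho v)v^*\bigr)
 =\mean_{v\in\U(N)}\langle\rho v\xi v^*,\xi\rangle
 =\langle\rho\xi_0,\xi\rangle .\qedhere
\]
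\end{proof}

\section{A dimension bound without extremality}\label{sec:dimension}

\subsection{Blocking pairs}
The following definition applies to any subalgebra $N$ of $M$.

\begin{definition}\label{def:blocking}
A pair $(\alpha,\beta)$ of positive numbers is \emph{blocking} if there
are nonzero projections $q,r\in N$ and projections $p\le q$, $e\le r$ in
$M$ such that
\[
 \tau(p)\ge\alpha\tau(q),\qquad\tau(e)\ge\beta\tau(r),
\]
and, for some $\kappa>0$,
\begin{equation}\label{eq:below}
 \norm{\E(x)}_2\ge\kappa\norm x_2\qquad(x\in eMp).
\end{equation}
We write $\Sigma$ for the set of blocking pairs and $\overline\Sigma$
for its closure in $(0,\infty)^2$.
\end{definition}

Taking adjoints in \eqref{eq:below} shows that $\Sigma$ is symmetric in
the two coordinates. A pair that is blocking for a corner
$q_0Nq_0\subset q_0Mq_0$, with $q_0\in\Proj(N)$, is blocking for
$N\subset M$. In terms of the projection $P=L_eR_p$, condition
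\eqref{eq:below} reads
\begin{equation}\label{eq:belowP}
 Pe_NP\ge\kappa^2P .
\end{equation}

In the rest of this section $N$ is a $\II$ factor.

\subsection{Counting dimensions in the core}
We need the following part of Haagerup's description of the predual
\cite{Haagerup}; see \cite[Ch.~II, Lemma~5 and Thm.~7]{Terp}.

\begin{theorem}[Haagerup]\label{thm:haagerup}
Every von Neumann algebra $\mathcal M$ is a unital von Neumann
subalgebra of a von Neumann algebra $\widetilde{\mathcal M}$, its
continuous core, which has a faithful normal semifinite trace $\tr$ with
the following property. There is a linear, positivity-preserving map
$\omega\mapsto h_\omega$ from $\mathcal M_*$ into the $*$-algebra of
$\tr$-measurable operators such that
\[
 h_{\omega(y\,\cdot\,x)}=xh_\omega y\quad(x,y\in\mathcal M),\qquad
 \tr\bigl(\one_{(1,\infty)}(h_\omega)\bigr)=\omega(1)\quad(\omega\ge0).
\]
\end{theorem}

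If $V\in\widetilde{\mathcal M}$ and $Vh=h'V$ for positive measurable
operators $h,h'$, then $V$ intertwines their resolvents, and hence all
their spectral projections. We use this fact freely.

\begin{proposition}[Dimension bound]\label{prop:dimension}
If $(\alpha,\beta)\in\overline\Sigma$, then
\begin{equation}\label{eq:dimension}
 \tau\bigl(\max(\mu,\rho)^{-1}\bigr)\le\frac1\alpha+\frac{1-\beta}{\mu}
 \qquad(\mu>0).
\end{equation}
\end{proposition}
\begin{proof}
By continuity we may assume $(\alpha,\beta)\in\Sigma$. Take $p,q,e,r$ as
in Definition~\ref{def:blocking}. Fix $\mu>0$, and put
$w=\max(\mu,\rho)^{-1}\in N'\cap M$ and $\chi=\one_{(1,\infty)}$.

\emph{The densities.} Apply Theorem~\ref{thm:haagerup} to
$\mathcal M=\cS^{**}$, and put $h=h_\varphi$ and $k=h_\psi$. By
Proposition~\ref{prop:states}(1), $h$ commutes with $L_x$ and $R_x$ for
$x\in M$, while $k$ commutes with $L_a$ and $R_a$ for $a\in N$, and
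$k=ke_N$. Proposition~\ref{prop:states}(2) says that $he_N=L_\rho k$.
Taking adjoints,
\begin{equation}\label{eq:intertwine}
 e_Nh=kL_\rho .
\end{equation}

\emph{Matching the spectral cutoffs.} We claim that
\begin{equation}\label{eq:cutoff}
 (1-\chi(k))\,e_N\,\chi(L_wh)=0 .
\end{equation}
Let $z=\one_{\{s\}}(\rho)\in M$, where $s\ge0$ is an eigenvalue of
$\rho$, and put $s'=\max(\mu,s)$. By \eqref{eq:intertwine},
$(e_NL_z)h=kL_\rho L_z=sk(e_NL_z)$. Consequently
\[
 e_N\chi(L_wh)L_z=e_NL_z\,\chi(h/s')=\chi(sk/s')\,e_NL_z .
\]
Since $s\le s'$, we have $\chi(sk/s')\le\chi(k)$. So the left side of
\eqref{eq:cutoff} vanishes after multiplication on the right by $L_z$.
By Lemma~\ref{lem:rho}(2) the spectrum of $\rho$ is countable, so
$\sum_z\varphi(L_z)=\sum_z\tau(z)=1$. Therefore the projection
$\sum_zL_z$, summed in $\cS^{**}$, dominates the support of $h$. This
proves \eqref{eq:cutoff}.

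\emph{Three finite projections.} In $\widetilde{\mathcal M}$ consider
\[
 G=L_rR_p\,\chi(L_wh),\qquad G_1=L_{r-e}R_p\,\chi(h/\mu),\qquad
 G_2=L_rR_q\,\chi(k).
\]
Each is a product of commuting projections. If $S\in\cS$ is positive and
commutes with $h$, then $Sh$ is the density of
$\varphi(S^{1/2}\cdot S^{1/2})$, so $\tr(\chi(Sh))=\varphi(S)$. The same
holds for $k$ and $\psi$. Now $G=\chi(L_{wr}R_ph)$,
$G_1=\chi(\mu^{-1}L_{r-e}R_ph)$ and $G_2=\chi(L_rR_qk)$. Using
Proposition~\ref{prop:states}(1) and $\tau(wr)=\tau(w)\tau(r)$, we get
\[
 \tr(G)=\tau(w)\tau(r)\tau(p),\qquad
 \tr(G_1)=\mu^{-1}\tau(r-e)\tau(p),\qquad
 \tr(G_2)=\tau(r)\tau(q).
\]

\emph{Comparison.} Represent $\widetilde{\mathcal M}$ faithfully and
normally on a Hilbert space, and let $\zeta$ be a vector with
$G\zeta=\zeta$ and $G_1\zeta=G_2\zeta=0$. Since $w\le\mu^{-1}$, we have
$\chi(h/\mu)\zeta=\zeta$. Thus $L_{r-e}R_p\zeta=G_1\zeta=0$, and so
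$\zeta=P\zeta$, where $P=L_eR_p$. Next, $L_rR_q$ fixes $\zeta$ and
commutes with $e_N$, so it fixes $e_N\zeta$. By \eqref{eq:cutoff},
$\chi(k)$ fixes $e_N\zeta$ as well. As $G_2\le e_N$, this gives
\[
 e_N\zeta=G_2e_N\zeta=G_2\zeta=0 .
\]
The inequality \eqref{eq:belowP} holds in the $C^*$-algebra $\cS$, hence
in $\widetilde{\mathcal M}$, and it forces $\zeta=0$.

We have shown that $G\wedge(1-G_1\vee G_2)=0$. So $G$ is equivalent to a
subprojection of $G_1\vee G_2$, and $\tr(G)\le\tr(G_1)+\tr(G_2)$.
Dividing by $\tau(r)\tau(p)$ gives \eqref{eq:dimension}.
\end{proof}

\subsection{Reduction to spectral corners}
By Lemma~\ref{lem:rho}(2), the nonzero spectrum of $\rho$ is a sequence
$\rho_1>\rho_2>\cdots$, which is empty, finite, or infinite with limit
$0$. Put $s_0=D_0=0$ and
\[
 f_n=\one_{[\rho_n,1]}(\rho),\qquad s_n=\tau(f_n),\qquad
 D_n=\lambda(f_n)^{-1}=\sum_{j=1}^n\frac{s_j-s_{j-1}}{\rho_j}.
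\]
By \eqref{eq:TrR}, $D_n\ge n$. Define
\begin{equation}\label{eq:Delta0}
 \Delta_0=\sup\Bigl(\{0\}\cup\{s_n+D_n^{-1}-1:n\ge1\}\Bigr).
\end{equation}
Clearly $\Delta_0\le\Delta(M,N)$. We will see in Section~\ref{sec:proofs}
that the two are equal.

\begin{corollary}\label{cor:sum}
If $(\alpha,\beta)\in\overline\Sigma$, then $\alpha+\beta\le1+\Delta_0$.
In the case of equality,
$\{\alpha,\beta\}=\{\tau(f_n),\lambda(f_n)\}$ for some $n\ge1$.
\end{corollary}
\begin{proof}
By symmetry, assume $\alpha\le\beta$. If exactly $n$ of the $\rho_j$ are
at least $\mu$, the left side of \eqref{eq:dimension} is
$D_n+(1-s_n)/\mu$. Hence
\begin{equation}\label{eq:lines}
 \frac1\alpha\ge D_n+\frac{\beta-s_n}{\mu}.
\end{equation}
If $\beta$ exceeded every $s_n$, the right side would tend to $\infty$
as $\mu\to0$. This is due to the first term if the sequence $(\rho_j)$
is infinite, and to the second term otherwise. So
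$s_{n-1}<\beta\le s_n$ for some $n\ge1$. Taking $\mu=\rho_n$ in
\eqref{eq:lines} gives
\[
 \alpha\le D(\beta)^{-1},\qquad\text{where}\quad
 D(t)=D_n+\frac{t-s_n}{\rho_n}.
\]
The affine function $D$ takes the values $D_{n-1}$ and $D_n$ at
$s_{n-1}$ and $s_n$.

If $n\ge2$, the function $t+D(t)^{-1}$ is strictly convex on
$[s_{n-1},s_n]$, and it is at most $1+\Delta_0$ at both endpoints. If
$n=1$, then $D(t)=t/\rho_1$, and the assumption $\alpha\le\beta$ gives
$\alpha+\beta\le\beta+\min(\beta,\rho_1/\beta)$. The last expression is
strictly increasing in $\beta$, and at $\beta=s_1$ it is at most
$s_1+D_1^{-1}\le1+\Delta_0$.

In both cases $\alpha+\beta\le1+\Delta_0$, and equality requires
$\beta=s_n$. It then also requires
$\alpha=1+\Delta_0-s_n\ge D_n^{-1}$, so that $\alpha=D_n^{-1}$.
\end{proof}

\section{Perturbed minimizers and lifting}\label{sec:lifting}

In this section $N$ is any von Neumann subalgebra of $M$. We show that
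a target can be lifted unless there is a blocking pair in the way.

The method is that of C\'aceres \cite[\S\S4--5]{Caceres}. We take from
his paper the perturbed minimization of the fourth root of the energy,
the second variation inequality, the balanced threshold, and the rotation
of spectral tails under projections of $N$. We make two changes. The
energy allows for a nonscalar target and an operator-norm tolerance.
Also, since \eqref{eq:dimension} is not a bound on the product
$\alpha\beta$, we select a single good level in each tail instead of
integrating over all levels.

\subsection{Choosing a spectral level}
We use the Davis--Kahan estimate \cite{DK}; see also
\cite[Lemma~5.1]{Caceres}. For bounded self-adjoint operators $A,A'$,
$s\in\R$ and $\ell>0$, it states that
\begin{equation}\label{eq:DK}
 \norm{\one_{(-\infty,s]}(A)\,\one_{[s+\ell,\infty)}(A')}
 \le\ell^{-1}\norm{A-A'} .
\end{equation}

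\begin{lemma}\label{lem:level}
Let $0<\delta\le1$, $0<\gamma\le1/8$ and $\alpha>8\gamma$. Let
$Y\in N_{\sa}$ and $q_t=\one_{[t,\infty)}(Y)$, and let
$\tilde Y\in M_{\sa}$ commute with $p\in\Proj(M)$. Assume that
\[
 \norm{Y_+}_2^2\ge\frac{\delta^2}2,\qquad
 \lVert Y-\tilde Y\rVert\le\frac{\gamma^2}3\delta^{3/2},\qquad
 \tau(pq_t)\ge\alpha\tau(q_t)\quad(t>0).
\]
Then there are a nonzero $q\in\Proj(N)$ and a projection $p_1\le p$ with
\[
 p_1\tilde Yp_1\ge\frac\delta4\,p_1,\qquad
 \norm{(1-q)p_1}\le\gamma\delta^{1/2},\qquad
 \tau(p_1)\ge(\alpha-8\gamma)\tau(q).
\]
\end{lemma}
\begin{proof}
The function $t^3\tau(q_t)$ is upper semicontinuous on $[0,\infty)$ and
vanishes for large $t$. Let $K$ be its maximum, attained at $t_0$. Then
\[
 \frac{\delta^2}2\le\int_0^\infty2t\,\tau(q_t)\,dt
 \le\int_0^{\delta/2}2t\,dt+\int_{\delta/2}^\infty\frac{2K}{t^2}\,dt
 =\frac{\delta^2}4+\frac{4K}\delta .
\]
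So $t_0^3\ge K\ge\delta^3/16$. In particular $t_0\ge\delta/3$ and
$q_{t_0}\ne0$, and the latter implies $\alpha\le1$. Put
\[
 q=q_{(1-2\gamma)t_0},\qquad
 p_1=p\,\one_{[(1-\gamma)t_0,\infty)}(\tilde Y).
\]
The first assertion holds because $(1-\gamma)t_0\ge\delta/4$. By
\eqref{eq:DK} with $\ell=\gamma t_0\ge\gamma\delta/3$, both
$\norm{(1-q)p_1}$ and $\norm{(p-p_1)q_{t_0}}$ are at most
$\gamma\delta^{1/2}$. This proves the second assertion, and also gives
\[
 \tau(p_1)\ge\tau(p_1q_{t_0})
 =\tau(pq_{t_0})-\norm{(p-p_1)q_{t_0}}_2^2
 \ge(\alpha-\gamma^2)\tau(q_{t_0}).
\]
By the choice of $t_0$ we have
$\tau(q_{t_0})\ge(1-2\gamma)^3\tau(q)\ge(1-6\gamma)\tau(q)$. Finally
$(\alpha-\gamma^2)(1-6\gamma)\ge\alpha-8\gamma$.
\end{proof}

\subsection{Lifting in the absence of blocking pairs}
We need the Borwein--Preiss principle \cite{BP} in the following form,
which is contained in \cite[Thm.~2.5.2]{BZ}.

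\begin{theorem}[Borwein--Preiss]\label{thm:BP}
Let $(X,d)$ be a nonempty bounded complete metric space, let
$g\colon X\to[0,\infty)$ be continuous, and let $(\mu_i)$ be a summable
sequence of positive numbers. Then there are points $x_i\in X$ such that
$g+\sum_i\mu_i\,d(\,\cdot\,,x_i)^2$ attains its minimum on $X$.
\end{theorem}

\begin{proposition}\label{prop:lifting}
Let $\theta\ge0$ and $0<\varepsilon<\min(\alpha,\beta)$. Suppose that
neither of the pairs
\[
 (\alpha+\theta-\varepsilon,\ \beta-\varepsilon),\qquad
 (\alpha-\varepsilon,\ \beta+\theta-\varepsilon)
\]
is blocking. Then for every $b\in N$ with $\alpha1\le b\le(1-\beta)1$
there is $p\in\Proj(M)$ with $\tau(p)=\tau(b)$ and
$\norm{\E(p)-b}\le\theta$.
\end{proposition}
\begin{proof}
Put $\gamma=\varepsilon/8$. The set $\mathcal P$ of projections of $M$
of trace $\tau(b)$ is complete for $\norm{\cdot}_2$. Let
\[
 \mathcal C=\{c\in N_{\sa}:\norm c\le\theta,\ \tau(c)=0\},\qquad
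 F(p)=\inf_{c\in\mathcal C}\norm{\E(p)-b-c}_2 .
\]
The function $F$ is continuous on $\mathcal P$, and $F\le1$. Apply
Theorem~\ref{thm:BP} to $F^{1/2}$, with $\sum_i\mu_i=\gamma^2/12$. On
$\mathcal P$ we have $\norm{p'-p_i}_2^2=2\tau(b)-2\tau(p_ip')$. So we
obtain $z=2\sum_i\mu_ip_i$, with $\norm z\le\gamma^2/6$, and a
projection $p\in\mathcal P$ that minimizes
\[
 p'\longmapsto F(p')^{1/2}-\tau(zp') .
\]
We show that this $p$ has the required property.

\emph{The nearest point of $\mathcal C$.} Put $v=\E(p)-b$, so that
$\tau(v)=0$, and let $\sigma(t)=\max(-\theta,\min(t,\theta))$. By
continuity there is $a\in\R$ for which $c=\sigma(v-a1)$ has trace zero.
Then $c\in\mathcal C$, and $y=v-c$ is a nondecreasing continuous
function of $v$ with $\tau(y)=0$. In the abelian algebra generated by
$v$,
\begin{equation}\label{eq:clip}
 c=\theta\ \text{ where }y>a,\qquad c=-\theta\ \text{ where }y<a .
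\end{equation}
For $c'\in\mathcal C$ it follows that
\[
 \tau(y(c'-c))=\tau((y-a1)c')-\theta\,\tau(\abs{y-a1})\le0 ,
\]
so that $\norm{v-c'}_2\ge\norm y_2$. Thus $F(p)=\norm y_2$; call this
number $\delta$. If $\delta=0$, then $v\in\mathcal C$ and we are done.
Assume that $\delta>0$.

\emph{First and second variation.} For $p'\in\mathcal P$,
\[
 F(p')^2\le\norm{y+\E(p'-p)}_2^2
 =\delta^2+2\tau(y(p'-p))+\norm{\E(p'-p)}_2^2 .
\]
By concavity, $(\delta^2+s)^{1/4}\le\delta^{1/2}+\frac14\delta^{-3/2}s$
for $s\ge-\delta^2$. Put $\tilde y=y-2\delta^{3/2}z$, so that
$\norm{y-\tilde y}\le\frac13\gamma^2\delta^{3/2}$. Minimality of $p$
now gives
\begin{equation}\label{eq:minimal}
 2\tau(\tilde y(p'-p))+\norm{\E(p'-p)}_2^2\ge0\qquad(p'\in\mathcal P).
\end{equation}
For $x\in(1-p)Mp$ and real $t$, insert
\[
 p'=e^{t(x-x^*)}pe^{-t(x-x^*)}=p+t(x+x^*)+t^2(xx^*-x^*x)+O(t^3)
\]
in \eqref{eq:minimal}. The term of first order gives
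$\tau(\tilde y(x+x^*))=0$ for all such $x$, so $\tilde y$ commutes with
$p$. The term of second order gives
$2\tau(\tilde y(xx^*-x^*x))+\norm{\E(x+x^*)}_2^2\ge0$. Adding this
inequality to the one for $ix$, we obtain
\begin{equation}\label{eq:hessian}
 \norm{\E(x)}_2^2\ge\tau(\tilde yx^*x)-\tau(\tilde yxx^*)
 \qquad(x\in(1-p)Mp).
\end{equation}

\emph{The mass of $p$ in the tails of $y$.} Choose $m\in\R$ with
$\norm{(y-m1)_+}_2=\norm{(m1-y)_+}_2$. The squares of these two norms
add up to $\delta^2+m^2$, so each square is at least $\delta^2/2$. For
$t>0$ let
\[
 q_t=\one_{[m+t,\infty)}(y),\qquad r_t=\one_{(-\infty,m-t]}(y).
\]
For both $y$ and $v$, the projection $q_t$ is the spectral projection of
an upper half-line, and $r_t$ is that of a lower half-line. Since $y$
and $v$ have trace zero,
\[
 \tau(yq_t)\ge0,\quad\tau(vq_t)\ge0,\qquad
 \tau(yr_t)\le0,\quad\tau(vr_t)\le0 .
\]
If $m\ge a$, then $cq_t=\theta q_t$ by \eqref{eq:clip}, so
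$\tau(vq_t)\ge\theta\tau(q_t)$; in this case put
$(\alpha',\beta')=(\alpha+\theta,\beta)$. If $m<a$, then likewise
$\tau(vr_t)\le-\theta\tau(r_t)$, and we put
$(\alpha',\beta')=(\alpha,\beta+\theta)$. Since $\E(p)=b+v$, in either
case
\[
 \tau(pq_t)\ge\alpha'\tau(q_t),\qquad
 \tau((1-p)r_t)\ge\beta'\tau(r_t)\qquad(t>0).
\]

\emph{Producing a blocking pair.} Apply Lemma~\ref{lem:level} first to
$y-m1$, $\tilde y-m1$, $p$ and $\alpha'$, and then to $m1-y$,
$m1-\tilde y$, $1-p$ and $\beta'$. We get nonzero $q,r\in\Proj(N)$ and
projections $p_1\le p$ and $e_1\le1-p$ such that
\begin{align*}
 p_1(\tilde y-m1)p_1&\ge\tfrac\delta4p_1,&
 \norm{(1-q)p_1}&\le\gamma\delta^{1/2},&
 \tau(p_1)&\ge(\alpha'-\varepsilon)\tau(q),\\
 e_1(m1-\tilde y)e_1&\ge\tfrac\delta4e_1,&
 \norm{(1-r)e_1}&\le\gamma\delta^{1/2},&
 \tau(e_1)&\ge(\beta'-\varepsilon)\tau(r).
\end{align*}
Let $x\in e_1Mp_1$. The right side of \eqref{eq:hessian} does not change
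when $m1$ is subtracted from $\tilde y$, so
$\norm{\E(x)}_2^2\ge\frac\delta2\norm x_2^2$. Moreover
$\norm{x-rxq}_2\le2\gamma\delta^{1/2}\norm x_2$, and $2\gamma\le1/4$.
Therefore
\begin{equation}\label{eq:rotated}
 \norm{\E(rxq)}_2\ge\Bigl(\frac1{\sqrt2}-\frac14\Bigr)\delta^{1/2}\norm x_2
 \ge\frac{\delta^{1/2}}4\norm{rxq}_2 .
\end{equation}
Since $\norm{(1-q)p_1}<1$, the element $p_1qp_1$ is invertible in
$p_1Mp_1$. Hence $qp_1(p_1qp_1)^{-1/2}$ is a partial isometry from $p_1$
onto a projection $p_2\le q$, and $p_2M=qp_1M$. In the same way we find
$e_2\le r$, equivalent to $e_1$, with $e_2M=re_1M$. Then
$e_2Mp_2=r(e_1Mp_1)q$, and by \eqref{eq:rotated}, $\E$ is bounded below
on this space. So $(\alpha'-\varepsilon,\beta'-\varepsilon)$ is blocking,
contrary to the hypothesis.
\end{proof}

For $\theta\ge0$ let
\[
 X_\theta=\bigl\{t\in(0,1):\ (t+\theta,1-t)\in\overline\Sigma\
 \text{ or }\ (t,1-t+\theta)\in\overline\Sigma\bigr\}.
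\]
This is a relatively closed subset of $(0,1)$.

\begin{corollary}\label{cor:spectral}
Let $b\in N$ be a positive contraction with $\one_{X_\theta}(b)=0$. Then
there is a projection $p\in M$, dominated by the support of $b$, with
$\tau(p)=\tau(b)$ and $\norm{\E(p)-b}\le\theta$.
\end{corollary}
\begin{proof}
For $t\in(0,1)\setminus X_\theta$, choose $\varepsilon>0$ so small that
$2\varepsilon<\min(t,1-t)$ and neither
$(t+\theta-2\varepsilon,1-t-2\varepsilon)$ nor
$(t-2\varepsilon,1-t+\theta-2\varepsilon)$ is blocking. These pairs are
not blocking for any corner $qNq\subset qMq$ either. So
Proposition~\ref{prop:lifting}, with $\alpha=t-\varepsilon$ and
$\beta=1-t-\varepsilon$, applies in every such corner to all targets
with spectrum in $[t-\varepsilon,t+\varepsilon]$.

Countably many of the intervals $(t-\varepsilon,t+\varepsilon)$ cover
$(0,1)\setminus X_\theta$. Partition this set into Borel sets $I_j$,
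each contained in one of these intervals, and put $q_j=\one_{I_j}(b)$.
We obtain projections $p_j\le q_j$ with $\tau(p_j)=\tau(bq_j)$ and
$\norm{\E(p_j)-bq_j}\le\theta$. Let $p=\one_{\{1\}}(b)+\sum_jp_j$. Then
$\tau(p)=\tau(b)$, and $\E(p)-b$ is the direct sum of the elements
$\E(p_j)-bq_j\in q_jNq_j$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Delta_0$ be as in \eqref{eq:Delta0} and put $X=X_{\Delta_0}$. In
both pairs that appear in the definition of $X$, the coordinates add up
to $1+\Delta_0$. By the equality case of Corollary~\ref{cor:sum},
\[
 X\subset\bigcup_{n\ge1}
 \{\tau(f_n),\ 1-\tau(f_n),\ \lambda(f_n),\ 1-\lambda(f_n)\}.
\]
In particular $X$ is countable. Let $0\le b\le1$ in $N$. For each
$t\in X$, Lemma~\ref{lem:corner}(2) gives a projection
$p_t\le\one_{\{t\}}(b)$ with $\E(p_t)=t\one_{\{t\}}(b)$.
Corollary~\ref{cor:spectral} applies to $b'=b(1-\one_X(b))$. It gives a
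projection $p'\le1-\one_X(b)$ with $\tau(p')=\tau(b')$ and
$\norm{\E(p')-b'}\le\Delta_0$. The projection $p=p'+\sum_{t\in X}p_t$
then satisfies
\[
 \tau(p)=\tau(b),\qquad\norm{\E(p)-b}\le\Delta_0\le\Delta(M,N).
\]

Conversely, suppose that the assertion holds for all scalars $b$ with a
constant $\theta\ge0$. If $\lambda(f)>\tau(1-f)$, let $t$ decrease to
$\tau(1-f)$ in Lemma~\ref{lem:obstruction}(1). This gives
$\theta\ge\lambda(f)-\tau(1-f)$. Hence $\theta\ge\Delta(M,N)$.
\end{proof}

The two halves of the proof together show that
\begin{equation}\label{eq:spectraltest}
 \Delta(M,N)=\Delta_0 .
\end{equation}
It is therefore enough to test \eqref{eq:criterion} on the spectral
projections $f_n$ of $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial. If $f$
violates \eqref{eq:criterion}, then $\tau(1-f)<\lambda(f)$, and (3)
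fails by Lemma~\ref{lem:obstruction}(2). If (4) holds, then
$\Delta(M,N)=0$, and Theorem~\ref{thm:B} gives (1).
\end{proof}

For subalgebras that are not $\II$ factors we need one more observation.

\begin{lemma}\label{lem:diffuse}
Let $N$ be a von Neumann subalgebra of $M$ such that $N'\cap M$ contains
a unital diffuse von Neumann subalgebra. Then there are no blocking
pairs, and $N\subset M$ has the Carpenter property.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:belowP} holds, with $P=L_eR_p$ and $e,p\ne0$.
Choose projections $g_1,\dots,g_n\in N'\cap M$ of trace $1/n$ with sum
$1$. The projection $\sum_iL_{g_i}R_{g_i}$ fixes $N$ pointwise, so it
dominates $e_N$. Hence
\[
 \kappa^2L_eR_p\le\sum_iL_{eg_ie}R_{pg_ip}.
\]
Apply the state $\varphi$ of Section~\ref{sec:states} for the trivial
inclusion $M\subset M$. This gives
$\kappa^2\tau(e)\tau(p)\le\sum_i\tau(g_i)^2=1/n$, which is false for
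large $n$. Thus $\Sigma$ and $X_0$ are empty, and
Corollary~\ref{cor:spectral} with $\theta=0$ applies to every positive
contraction of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $c_1,c_2,\dots$ be the minimal central projections of $N$, and put
$c_0=1-\sum_{i\ge1}c_i$; we omit $c_0$ if it is zero. A projection whose
expectation lies in $Nc_i$ is dominated by $c_i$. Conversely, lifts of
the elements $bc_i$ add up to a lift of $b$. So $N\subset M$ has the
Carpenter property if and only if every $Nc_i\subset c_iMc_i$ does.

The center of $Nc_0$ is diffuse. If $Nc_i$ is a matrix algebra, its
relative commutant in $c_iMc_i$ is a $\II$ factor.
Lemma~\ref{lem:diffuse} covers these two cases. Every other $Nc_i$ is a
$\II$ factor, and Theorem~\ref{thm:A}, written for the trace
$\tau/\tau(c_i)$, gives the stated condition.
\end{proof}

\section{Examples with corners of finite index}\label{sec:examples}

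Let $\mathcal R$ be the hyperfinite $\II$ factor.

\begin{example}[One corner of finite index]\label{ex:one}
Let $N\subset M$ be an inclusion of $\II$ factors, and let $f\ne1$ be a
minimal projection of $N'\cap M$ with $d=[fMf:Nf]<\infty$. Suppose that
the corner given by $1-f$ has uniform infinite index. If
$g\in\Proj(N'\cap M)$ has finite local index, then
$\Tr(R_{g\vee f-f})\le\Tr(R_g)<\infty$. By \eqref{eq:TrR} this forces
$g\vee f=f$. So $f$ is the only projection to be tested, and
\[
 \Delta(M,N)=\max\Bigl(0,\ \frac{d+1}d\,\tau(f)-1\Bigr).
\]
The Carpenter property holds exactly when $\tau(f)\le d/(d+1)$.

Such inclusions exist in $\mathcal R$ for every $0<\tau(f)<1$. Take
$N=\{\sigma_1(x)+\sigma_2(x):x\in\mathcal R\}$, where $\sigma_1$ embeds
$\mathcal R$ in $f\mathcal Rf$ as an irreducible subfactor of finite
index, and $\sigma_2$ embeds it in $(1-f)\mathcal R(1-f)$ with uniform
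infinite index. The examples in \cite[Ex.~7.1 and~7.3]{BC} both have
$d=1$. The first has $\tau(f)=1/2$, so it lies exactly on the threshold,
and the second has $\tau(f)>1/2$.
\end{example}

\begin{example}[A sum of corners of index one]\label{ex:atomic}
Let $g_1,g_2,\ldots\in\mathcal R$ be projections with sum $1$ and traces
$t_1>t_2>\cdots>0$. Choose isomorphisms
$\sigma_i\colon\mathcal R\to g_i\mathcal Rg_i$ and, as in
\cite[Rem.~7.2]{BC}, put
\[
 N=\Bigl\{\sum_i\sigma_i(x):x\in\mathcal R\Bigr\}\subset M=\mathcal R .
\]
The $g_i$ are minimal projections of $N'\cap M$ with distinct traces, so
they generate $N'\cap M$. Each has local index one. By \eqref{eq:TrR}
and \eqref{eq:rho}, $\Tr(R_{g_i})=1/t_i$ and $\rho=\sum_it_i^2g_i$. Thus
$f_n=g_1+\dots+g_n$. By \eqref{eq:spectraltest}, the Carpenter property
holds if and only if
\begin{equation}\label{eq:atomic}
 \Bigl(\sum_{i\le n}\frac1{t_i}\Bigr)\Bigl(\sum_{i>n}t_i\Bigr)\ge1
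 \qquad(n\ge1).
\end{equation}

Take $t_1=\frac9{19}$ and $t_i=\frac6{19}(\frac25)^{i-2}$ for $i\ge2$.
Then
\[
 \sum_{i\le n}\frac1{t_i}=\frac{19}9\Bigl(\frac52\Bigr)^{n-1},\qquad
 \sum_{i>n}t_i=\frac{10}{19}\Bigl(\frac25\Bigr)^{n-1}.
\]
The product is $10/9$ for every $n$, so the inclusion has the Carpenter
property. However, $\tau(\Proj(N'\cap M))$ is covered by $2^n$ intervals
of length $\sum_{i>n}t_i$, so it has Lebesgue measure zero, and no
corner has uniform infinite index. Neither \cite[Thm.~3.1]{HKS} nor
\cite[Thm.~A]{BC} applies to this inclusion.

If instead $t_1=9/20$ and $t_2=2/5$, the left side of \eqref{eq:atomic}
equals $17/24$ for $n=2$, and the Carpenter property fails. Here
\eqref{eq:criterion} holds for $f=1$ and for all minimal projections of
$N'\cap M$, so these projections do not suffice in
Theorem~\ref{thm:A}.
\end{example}

\section{Further remarks and questions}\label{sec:final}

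\begin{remark}[Extremal inclusions]
If $N\subset M$ is extremal of index $d<\infty$, then
$[fMf:Nf]=d\,\tau(f)^2$ for all nonzero $f\in\Proj(N'\cap M)$
\cite{PP86}. So \eqref{eq:TrR} and \eqref{eq:rho} give $\rho=d^{-1}1$.
For $\mu=d^{-1}$, inequality \eqref{eq:dimension} becomes
$d\alpha\beta\le1$, which is \cite[Lemma~3.2]{Caceres}. By
\eqref{eq:spectraltest}, the constant in Theorem~\ref{thm:B} is then
$d^{-1}$.
\end{remark}

\begin{remark}[Orthogonal subalgebras]
According to \cite[Conj.~3.8]{HKS}, the Carpenter property of a
subfactor should be equivalent to the existence of a von Neumann
subalgebra $K\subset M$ on which $\E$ is scalar and which contains
projections of all traces; see \cite[Rem.~8.3]{BC}. Such a $K$ gives
$\Lambda(M,N)=[0,1]$, so for $\II$ subfactors it implies the Carpenter
property by Theorem~\ref{thm:A}. We do not decide the converse. The
first choice of weights in Example~\ref{ex:atomic} is a test case,
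since there $K$ cannot lie in $N'\cap M$.
\end{remark}

\begin{remark}[When the criterion fails]
If $\Delta(M,N)>0$, the intervals $(\tau(1-f),\lambda(f))$ are disjoint
from $\Lambda(M,N)$, but they and their reflections in $1/2$ need not
exhaust its complement. Popa's computations in finite index
\cite[\S5]{Popa89} already give further gaps. We do not know whether the
whole set $\Lambda(M,N)$ is determined by the pairs
$(\tau(f),[fMf:Nf])$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{HKS}
The work on the Carpenter property and Lyapunov's theorem cited in
\cite{BC} under the key HKS. Its statements are quoted here from
\cite[Rem.~7.2 and~8.3]{BC} and are not used in any proof.
\end{thebibliography}

\end{document}
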